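\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ct}{\mathcal{C}^t}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[The universal $sl_2$ invariant detects Milnor invariants up to length eight]{The universal $sl_2$ invariant detects Milnor invariants exactly up to length eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Suzuki showed that the universal $sl_2$ invariant of a string link determines the image of its first non-vanishing Milnor invariants under the $sl_2$ weight system. This weight system loses information from length $6$ on.
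We prove that the universal $sl_2$ invariant nevertheless determines all Milnor invariants of length at most $8$, with no vanishing hypothesis, and that this fails in every length from $9$ on.
In particular, it determines the link-homotopy class of $l$-component string links if and only if $l\le 8$.
The additional information lies at $q=-1$, and is governed by the Lie superalgebra $osp(1|2)$.
As a byproduct, we answer negatively a question of Suzuki on string links with vanishing Milnor invariants.
\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants of links are defined algebraically, and it is rarely known which classical invariants can be recovered from them. This paper studies that question for the family of all colored Jones polynomials, and for the higher order linking numbers of Milnor.

\textit{Milnor invariants} \cite{Mi} are integer-valued concordance invariants of string links, indexed by sequences of components \cite{HL1}. If those of length $\le m$ vanish for an $l$-component string link $L$, then those of length $m+1$ assemble into an element $\mu_m(L)$ of the space $\Ct_m(l)$ of tree Jacobi diagrams of degree $m$. Habegger and Masbaum showed that this is the leading term of the tree part of the Kontsevich integral \cite{HM}.

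The \textit{universal $sl_2$ invariant} $J(L)\in U_\hbar(sl_2)^{\hat\otimes l}$ contains the colored Jones polynomials of the closure of $L$ and of all its cables. Meilhan and Suzuki \cite{MS1} proved that a reduction of $J(L)$ has leading term $W(\mu_m(L))$, where $W$ is the $sl_2$ weight system. They then showed that $W$ is injective on trees with $n$ distinctly labeled legs if and only if $n\le 5$ \cite{MS2}. For $n=6,7,8$, these trees span spaces of dimensions $24$, $120$, $720$, on which $W$ has rank $14$, $36$, $90$. Because of this kernel, the authors of \cite{MS1} did not expect $J$ to detect Milnor invariants.

This expectation turns out to be correct, but the kernel of $W$ does not predict where detection stops. Our main result is the following.

\begin{thm}[Theorem \ref{t:main}]
\begin{enumerate}
\item[(i)] Two string links with the same universal $sl_2$ invariant have the same Milnor invariants of length $\le 8$.
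\item[(ii)] For each $n\ge 9$, there is an $n$-component string link which has the same universal $sl_2$ invariant as a ribbon string link, and has a nonzero Milnor link-homotopy invariant of length $n$.
\end{enumerate}
\end{thm}

\begin{cor}[Corollary \ref{c:homotopy}]
The universal $sl_2$ invariant determines the link-homotopy class of $l$-component string links if and only if $l\le 8$.
\end{cor}

Behind Theorem 1 are two bounds which hold in all lengths. Let $\N_m(l)\subset\Ct_m(l)$ be the space of Milnor invariants that are invisible to $J$. It is spanned by the differences $\mu_m(L)-\mu_m(L')$ with $J(L)=J(L')$. The theorem of \cite{MS1} gives $\N_m(l)\subset\ker W$. Let $W_\g$ be the weight system of the Lie superalgebra $\g=osp(1|2)$, and let $\M_m(l)$ be the space generated, under grafting, by the trees with two labels and an odd number of legs.

\begin{thm}[Theorem \ref{t:bounds}]
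For all $m$ and $l$, we have $\M_m(l)\subset\N_m(l)\subset\ker W_\g$.
\end{thm}

The upper bound comes from expanding the colored Jones polynomial at $q=-1$, whereas \cite{MS1} expands at $q=1$. The lower bound comes from the fact that $J$ does not see the reversal of a $2$-component string link. The first nonzero odd tree with two labels has $9$ legs, and the following algebraic result shows that the two bounds meet below this length.

\begin{thm}[Theorem \ref{t:inj}]
The weight system of $osp(1|2)$ is injective on tree Jacobi diagrams with at most $8$ legs.
\end{thm}

We do not compute $\N_m(l)$ in general for $m\ge 8$. We do show that the two bounds agree on a natural family in every length, and that for fixed $l\ge2$ the proportion of Milnor invariants determined by $J$ decays exponentially with the length (Corollary \ref{c:long}).

Our last application concerns integrality. Suzuki proved that the universal $sl_2$ invariant of a ribbon or boundary bottom tangle lies in a small subalgebra $(\bar U_q^{\mathrm{ev}})\hat{\ }^{\,\hat\otimes l}$ \cite{S1,S2}. She conjectured that the same holds whenever all Milnor invariants vanish, and left the converse as an open question \cite[Conj.~1.5]{S2}.

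\begin{cor}[Corollary \ref{c:suzuki}]
The converse of Suzuki's conjecture is false, already for two components.
\end{cor}

Let us indicate which ingredients were known. The relation between the link invariants of $osp(1|2)$ and those of $so_3$ at $-q$ has been studied by Zhang and Lee, Blumen and Clark \cite{ZL,Bl,Cl}; we only use its simplest case, which is an identity for the Kauffman polynomial. The reversal invariance that we use is an instance of the mutation invariance of the colored Jones polynomial \cite{MT,DGST}. Cha \cite{Cha} used reversal, among other mutations, to produce $2$-component mutants of ribbon links with nonzero Milnor invariants. Its effect on Jacobi diagrams was studied by Duzhin and Karev \cite{DK}. Our use of odd variables in the proof of Theorem 3 follows Rosset's proof of the Amitsur--Levitzki theorem \cite{Ro}.

The paper is organized as follows. Sections 2 and 3 collect what we need about Milnor invariants and the universal $sl_2$ invariant. Section 4 introduces tree diagrams and the weight system $W_\g$. In Section 5 we state the results precisely and deduce them from Theorems 2 and 3. The upper and lower bounds of Theorem 2 are proved in Sections 6 and 7. The proof of Theorem 3, which is purely algebraic, is postponed to Section 8.

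\section{Milnor invariants}

We follow the conventions of \cite{MS1}. String links are framed, oriented downwards, and lie in $D^2\times[0,1]$. Those with $l$ components form a monoid $SL(l)$ under stacking.

The \emph{Milnor number} $\mu_{i_1\ldots i_mj}(L)$, of length $m+1$, is the coefficient of $X_{i_1}\cdots X_{i_m}$ in the Magnus expansion of the $j$th longitude of $L$. Let $SL_m(l)$ be the submonoid of string links whose Milnor numbers of length $\le m$ vanish, so that $SL_1(l)=SL(l)$. We use the following standard facts \cite{Mi,HL1,HL2}.

\begin{enumerate}
\item[(M1)] Milnor numbers are concordance invariants. Stacking with an element of $SL_m(l)$ does not change those of length $\le m$.
\item[(M2)] On $SL_m(l)$, the Milnor numbers of length $m+1$ depend only on the framed closure. Reversing all components of the closure multiplies them by $(-1)^{m+1}$.
\item[(M3)] String links are classified up to link-homotopy by the Milnor numbers with distinct indices.
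\end{enumerate}

Call a string link \emph{ribbon} if it is $0$-framed and its closure is a ribbon link. All its Milnor numbers then vanish. Let $\bar L$ be the reflection of $L$ in a horizontal plane, oriented downwards. It is an inverse of $L$ up to concordance. Moreover $L\cdot\bar L$ is ribbon: its closure is the double of the tangle $L$, and it bounds the ribbon disks $L\times[0,1]$.

\section{The universal $sl_2$ invariant}

We refer to \cite[Sec.~3]{MS1} or \cite{Oh} for the definition of $J(L)\in U_\hbar(sl_2)^{\hat\otimes l}$. Set $q=e^\hbar$, and let $V_a$ be the $a$-dimensional irreducible module. The invariant $J$ is multiplicative under stacking, and $J(L)$ acts on $V_{a_1}\otimes\cdots\otimes V_{a_l}$ as the Reshetikhin--Turaev operator of $L$. These actions determine $J(L)$.

A \emph{satellite operation} $\Phi$ replaces each component of a string link by a given number (possibly zero) of parallel copies, reverses some of the copies, and inserts the result into a fixed tangle. Doubling, deleting, reversing and joining components change $J$ through the structure maps of the ribbon Hopf algebra \cite{Oh,Ha}. Hence we have the following.

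\begin{lemma}\label{l:sat}
Suppose that $J(L)=J(L')$, and let $\Phi$ be a satellite operation. If $\Phi$ produces string links or bottom tangles, then $J(\Phi L)=J(\Phi L')$. If $\Phi$ produces links, then $\Phi L$ and $\Phi L'$ have the same colored Jones polynomials.
\end{lemma}

Let $D_K(a,z)$ be the Dubrovnik version of the Kauffman polynomial of a framed unoriented link $K$. Here $z$ is the coefficient in the skein relation, a positive curl contributes $a$, and a circle contributes $1+(a-a^{-1})/z$. The vector representation of $so_N$ gives the invariant $D_K(v^{N-1},v-v^{-1})$ \cite{Tu}. For $N=3$, this means that the colored Jones polynomial of $K$ with all colors $V_3$ is
\begin{equation}\label{e:J3}
J_3(K;q)=D_K(q^2,\,q-q^{-1}).
\end{equation}

\section{Diagrammatic approach}

\subsection{Tree Jacobi diagrams}

Let $\Ct_m(l)$ be the $\mathbb{Q}$-vector space spanned by unitrivalent trees with $m+1$ legs labeled in $\{1,\ldots,l\}$, modulo the AS and IHX relations. We write trees as $\langle u,v\rangle$, where $u$ and $v$ are Lie monomials in variables $y_1,\ldots,y_l$, and $\langle\,,\rangle$ is symmetric and invariant. Substituting Lie monomials for the variables amounts to grafting rooted trees on the legs.

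Let $\T_n\subset\Ct_{n-1}(n)$ be spanned by the trees in which each label occurs once. It is an $\mathfrak{S}_n$-module. Rooting at $y_n$ identifies it with the multilinear part of the free Lie algebra on $y_1,\ldots,y_{n-1}$, so it has the basis
\begin{equation}\label{e:basis}
\langle \ad y_{\sigma(1)}\cdots\ad y_{\sigma(n-2)}\,(y_{n-1}),\,y_n\rangle,\qquad\sigma\in\mathfrak{S}_{n-2}.
\end{equation}
We call the substitution $y_n\mapsto[y_n,y_{n+1}]$ \emph{splitting a leg}. It is an injective map $\T_n\to\T_{n+1}$, since it sends $\langle u,y_n\rangle$ to $\langle[u,y_n],y_{n+1}\rangle$.

Let $\xi\in\Ct_{n-1}(l)$, and let $I=(i_1\le\cdots\le i_n)$ be a sequence of labels. The \emph{polarization} $\xi_I\in\T_n$ is obtained by replacing each $y_i$ by $\sum_{i_k=i}y_k$ and keeping the multilinear part. We have $\xi=0$ if and only if all $\xi_I$ vanish.

\subsection{Kontsevich integral and Milnor map}

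Let $\mathcal{A}(l)$ be the completed algebra of Jacobi diagrams on $l$ intervals, and let $\mathcal{A}^t(l)$ be its quotient by the diagrams whose dashed part contains a cycle. In $\mathcal{A}^t(l)$, the order in which the legs of a single tree are attached is irrelevant, and $\Ct_m(l)$ is a subspace of $\mathcal{A}^t(l)$.

Let $Z$ be the Kontsevich integral of parenthesized framed tangles \cite{LM1,Oh}. For a string link $L$, the element $Z(L)\in\mathcal{A}(l)$ is multiplicative and group-like, so that $\log Z(L)$ is a series of diagrams with connected dashed part. Let $Z^t(L)$ be its image in $\mathcal{A}^t(l)$. We use the following facts \cite{HM}; see also \cite[Sec.~4.2]{MS1}.

\begin{enumerate}
\item[(K1)] The Milnor map $\mu_m\colon SL_m(l)\to\Ct_m(l)$ is additive, is equivalent to the collection of Milnor numbers of length $m+1$, and its image spans $\Ct_m(l)$.
\item[(K2)] If $L\in SL_m(l)$, then $Z^t(L)=1+\mu_m(L)+(\text{terms of degree}>m)$.
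\item[(K3)] A cable of $L\in SL_m(l)$ has vanishing Milnor numbers of length $\le m$. Its Milnor map is obtained from $\mu_m(L)$ by replacing each label by the sum of the labels of its copies.
\end{enumerate}
By (K2), we have $Z^t(R)=1$ for every ribbon string link $R$.

\subsection{Weight system associated to $osp(1|2)$}

The complex Lie superalgebra $\g=osp(1|2)$ is generated by two odd elements $Q,P$, with
$$H=[Q,P],\qquad [H,Q]=Q,\qquad [H,P]=-P.$$
Set $E=\frac12[Q,Q]$ and $F=-\frac12[P,P]$. Then $F,P,H,Q,E$ is a basis of $\g$, of weights $-2,-1,0,1,2$ for $\ad H$. Apart from $[H,H]$, the bracket of two basis vectors is nonzero whenever the sum of their weights is a weight. The even part of $\g$ is $sl_2$, and $\g$ has a nondegenerate even invariant supersymmetric form $\langle\,,\rangle$.

Let $\Lambda$ be the Grassmann algebra on infinitely many generators. The even part $G$ of $\Lambda\otimes\g$ is an ordinary Lie algebra, with an invariant symmetric form valued in $\Lambda$. Evaluating the variables in $G$ turns $\xi\in\Ct_m(l)$ into a function
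$$W_\g(\xi)\colon G^l\to\Lambda .$$
This is the weight system of $\g$ \cite{Va}, written as a polynomial function. For $\xi\in\T_n$, it is dual to the usual tensor in $\g^{\otimes n}$. We have $W_\g(\xi)=0$ if and only if $W_\g(\xi_I)=0$ for all $I$.

\subsection{An odd tree with two labels}\label{s:tripod}

Consider the trees with three legs labeled $y_1,y_2,y_3$ and $k$ legs labeled $x$. Let $p_i$ be the substitution $y_i\mapsto[x,y_i]$. These operators commute, and $p_1+p_2+p_3=0$ by invariance. Set $\Upsilon=\langle[y_1,y_2],y_3\rangle$. By (\ref{e:basis}), our trees span a space with basis $p_2^ap_3^{k-a}\Upsilon$, $0\le a\le k$. This identifies it with the space of forms of degree $k$ on the plane $p_1+p_2+p_3=0$. Set
$$\Delta=p_1p_2p_3(p_1-p_2)(p_2-p_3)(p_3-p_1).$$
Since $\Delta$ and $\Upsilon$ are both alternating, $\Delta\Upsilon$ is symmetric in $y_1,y_2,y_3$. Identifying these three labels therefore gives a nonzero element
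$$\zeta\in\Ct_8(2),$$
with nine legs, from which $\Delta\Upsilon$ is recovered by polarization, up to a nonzero factor.

\section{Milnor invariants determined by the universal $sl_2$ invariant}

\subsection{Invisible Milnor invariants}

Set
$$\N_m(l)=\operatorname{Span}_{\mathbb{Q}}\{\mu_m(L)-\mu_m(L')\mid L,L'\in SL_m(l),\ J(L)=J(L')\}.$$
A rational linear combination of Milnor numbers of length $m+1$ defines a linear form on $\Ct_m(l)$. It is determined by $J$ on $SL_m(l)$ if and only if this form vanishes on $\N_m(l)$.

\begin{lemma}\label{l:norm}
\begin{enumerate}
\item[(a)] Let $L,L'\in SL(l)$ satisfy $J(L)=J(L')$ and
$$Z^t(L)-Z^t(L')=\xi+(\text{terms of degree}>m),$$
with $\xi$ of degree $m$. Then $\xi\in\N_m(l)$.
\item[(b)] Every element of $\N_m(l)$ has a positive multiple of the form $\mu_m(K)$, where $K\in SL_m(l)$ and $J(K)=J(R)$ for a ribbon string link $R$.
\end{enumerate}
\end{lemma}

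\begin{proof}
(a) Set $K=L\cdot\bar L'$ and $R=L'\cdot\bar L'$. Then $R$ is ribbon and $J(K)=J(R)$. Since $Z^t(R)=1$, we have $Z^t(K)=1+\xi+(\text{terms of degree}>m)$. By (K2) and induction on the length, $K\in SL_m(l)$ and $\mu_m(K)=\xi$.

(b) The differences which span $\N_m(l)$ form a group, by stacking and by exchanging $L$ and $L'$. Apply the construction of (a) to a multiple which lies in this group.
\end{proof}

Let $\M_m(l)\subset\Ct_m(l)$ be spanned by the elements of degree $m$ of the form
\begin{equation}\label{e:M}
\xi_I(a_1,\ldots,a_n),
\end{equation}
where $n$ is odd, $\xi\in\Ct_{n-1}(2)$, $I$ is a sequence of $n$ labels from $\{1,2\}$, and $a_1,\ldots,a_n$ are Lie monomials in $y_1,\ldots,y_l$.

\subsection{Main results}

The next two theorems are proved in Sections 6, 7 and 8.

\begin{theorem}\label{t:bounds}
For all $m,l\ge1$, we have $\M_m(l)\subset\N_m(l)\subset\ker W_\g$.
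\end{theorem}

\begin{theorem}\label{t:inj}
For $m\le7$ and all $l$, the map $W_\g$ is injective on $\Ct_m(l)$.
\end{theorem}

We now derive their consequences.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[(i)] If $L,L'\in SL(l)$ and $J(L)=J(L')$, then $L$ and $L'$ have the same Milnor numbers of length $\le8$.
\item[(ii)] For each $n\ge9$, there are $K\in SL_{n-1}(n)$ and a ribbon string link $R$ such that $J(K)=J(R)$, and such that some Milnor number of $K$ with $n$ distinct indices is nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Set $K=L\cdot\bar L'$ and $R=L'\cdot\bar L'$, so that $J(K)=J(R)$. Suppose that $K\in SL_m(l)$ with $m\le7$. Then $\mu_m(K)\in\N_m(l)$, and this space is zero by Theorems \ref{t:bounds} and \ref{t:inj}. Hence $K\in SL_{m+1}(l)$. By induction, $K\in SL_8(l)$. Since $L$ is concordant to $K\cdot L'$, the result follows from (M1).

(ii) The tree $\zeta$ has a nonzero polarization in $\T_9$. Splitting legs gives a nonzero element of $\T_n\cap\M_{n-1}(n)$. Apply Theorem \ref{t:bounds} and Lemma \ref{l:norm}(b).
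\end{proof}

Together with (M3), this gives the following.

\begin{corollary}\label{c:homotopy}
The universal $sl_2$ invariant determines the link-homotopy class of $l$-component string links if and only if $l\le8$.
\end{corollary}

\begin{corollary}\label{c:suzuki}
There is a $0$-framed $2$-component bottom tangle with a nonzero Milnor number of length $9$, whose universal $sl_2$ invariant lies in the subalgebra $(\bar U_q^{\mathrm{ev}})\hat{\ }^{\,\hat\otimes 2}$ of \cite{S1,S2}.
\end{corollary}

\begin{proof}
We have $\zeta\in\M_8(2)$, so Lemma \ref{l:norm}(b) gives $K\in SL_8(2)$ with $\mu_8(K)\ne0$ and $J(K)=J(R)$, where $R$ is ribbon. The bijection between string links and bottom tangles \cite[Sec.~13]{Ha} is a satellite operation which preserves closures. Hence the bottom tangle of $K$ has the same universal invariant as a $0$-framed bottom tangle with ribbon closure. This invariant lies in the subalgebra, by the main theorem of \cite{S1}.
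\end{proof}

\begin{corollary}\label{c:long}
\begin{enumerate}
\item[(i)] Consider, on $SL_{k+2}(4)$, the linear combinations of Milnor numbers in which the indices $1,2,3$ occur once and the index $4$ occurs $k$ times. They form a space of dimension $k+1$. Those determined by $J$ are exactly those which factor through $W_\g$, and form a subspace of dimension $\min(k+1,6)$. Those which factor through the $sl_2$ weight system form a subspace of dimension $\min(k+1,3)$.
\item[(ii)] For $l\ge2$, the codimension of $\N_m(l)$ in $\Ct_m(l)$ is at most $l^8(l^8-1)^{m/8}$, whereas $\dim\Ct_m(l)\sim l^{m+1}/m^2$ as $m\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The relevant trees are the $f\Upsilon$ of Section \ref{s:tripod}, with $x=y_4$. Suppose that $W_\g(f\Upsilon)=0$. Take $x=H$, and take for $y_1,y_2,y_3$ weight vectors of $G$. We find that $f$ vanishes at the permutations of $(1,-1,0)$ and of $(1,1,-2)$, so that $\Delta$ divides $f$. Conversely, every multiple of $\Delta\Upsilon$ is obtained from $\Delta\Upsilon$ by grafting, and so lies in $\M_{k+2}(4)$. Thus $\M_{k+2}(4)$ and $\ker W_\g$, which are both graded by the numbers of legs of each label, agree on these trees. Now apply Theorem \ref{t:bounds}.

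For $sl_2$, the conjugates of the multiples of $H$ are dense, and only the permutations of $(2,-2,0)$ occur. So the kernel consists of the multiples of $p_1p_2p_3$.

(ii) Let $\mathcal{L}$ be the free Lie algebra on $y_1,\ldots,y_l$. Root $\Delta\Upsilon$ at $y_3$, and replace $x$ by $y_1$ and the two other labels by $y_2$. This gives $\phi\in\mathcal{L}_8$ such that $\langle\phi,y_2\rangle=\zeta\neq0$, and such that $\langle\phi,u\rangle$ is a combination of elements (\ref{e:M}) for every $u\in\mathcal{L}$. By invariance, $\langle w,y_i\rangle\in\M_m(l)$ for all $w$ of degree $m$ in the ideal $(\phi)$. Hence the codimension of $\M_m(l)$ is at most $l\dim(\mathcal{L}/(\phi))_m$.

The enveloping algebra of $\mathcal{L}/(\phi)$ is spanned by the words which avoid the leading word of $\phi$. There are at most $l^7(l^8-1)^{m/8}$ such words of length $m$. Finally, $\dim\Ct_m(l)=l\dim\mathcal{L}_m-\dim\mathcal{L}_{m+1}$ \cite{HM}, and Witt's formula gives the asymptotics.
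\end{proof}

\section{Proof of Theorem \ref{t:bounds}: the upper bound}

Let $V=\mathbb{C}^{1|2}$ be the vector representation of $\g$, of superdimension $-1$. Normalize the form on $\g$ so that a chord acts on $V\otimes V$ as the flip minus the contraction. Let $W_V$ be the associated weight system, with a factor $\hbar^d$ in degree $d$. It gives algebra homomorphisms $W_V\colon\mathcal{A}(n)\to\End(V^{\otimes n})[[\hbar]]$.

\begin{lemma}\label{l:minus}
For every framed link $K$, we have $W_V(Z(K))=J_3(K;-e^{-\hbar/2})$.
\end{lemma}

\begin{proof}
The weight system of $so_N$ in the vector representation resolves each chord into a flip minus a contraction, and assigns $N$ to each resulting circle \cite{BN}. Its value on $Z(K)$ is $D_K(v^{N-1},v-v^{-1})$, where $v=e^{\hbar/2}$ \cite{LM2}. At each order in $\hbar$, both sides are polynomials in $N$, so the identity also holds at $N=-1$. There the state sum is $W_V$. Thus
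$$W_V(Z(K))=D_K(v^{-2},v-v^{-1}),$$
which is (\ref{e:J3}) at $q=-v^{-1}$.
\end{proof}

\begin{proposition}\label{p:operator}
If $T,T'\in SL(n)$ and $J(T)=J(T')$, then $W_V(Z(T))=W_V(Z(T'))$.
\end{proposition}

\begin{proof}
Let $\mathcal{B}\subset\End(V^{\otimes n})$ be the space of $\g$-invariants. By the first fundamental theorem for the orthosymplectic supergroup \cite{LZ}, it is spanned by Brauer diagrams. (The group $OSp(1|2)$ is generated by its identity component and the scalar $-1$, which acts trivially on $\End(V^{\otimes n})$.) Finite-dimensional $\g$-modules are completely reducible \cite{DH}, so
$$\End(V^{\otimes n})=\mathcal{B}\oplus\g\cdot\End(V^{\otimes n}).$$
The two summands are orthogonal for the nondegenerate invariant form $\str(uu')$. Hence this form is nondegenerate on $\mathcal{B}$.

Suppose that $W_V(Z(T))-W_V(Z(T'))\equiv\hbar^du\pmod{\hbar^{d+1}}$, with $u\in\mathcal{B}$. Let $b$ be a Brauer diagram, and choose an unoriented framed tangle $X$ which joins its endpoints as $b$ does. The closures of $T\cdot X$ and $T'\cdot X$, oriented in the same way, are obtained from $T$ and $T'$ by a satellite operation. By Lemmas \ref{l:sat} and \ref{l:minus}, they have the same value under $W_V\circ Z$.

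Now $W_V\circ Z$ is a functor on parenthesized framed tangles. It does not depend on orientations, and modulo $\hbar$ it sends a tangle to its Brauer diagram. So the difference of the two values is $\hbar^d\str(ub)$ modulo $\hbar^{d+1}$. Thus $\str(ub)=0$ for all $b$, and $u=0$. The result follows by induction on $d$.
\end{proof}

\begin{proof}[Proof that $\N_m(l)\subset\ker W_\g$]
Let $L,L'\in SL_m(l)$ satisfy $J(L)=J(L')$. Set $n=m+1$, and fix $I=(i_1\le\cdots\le i_n)$. Let $T,T'\in SL_m(n)$ be the cables of $L,L'$ whose $k$th component is a copy of the component $i_k$. By Lemma \ref{l:sat} and Proposition \ref{p:operator},
\begin{equation}\label{e:log}
W_V(\log Z(T))=W_V(\log Z(T')).
\end{equation}

A connected diagram of degree $m$ has at most $m+1$ legs, with equality only for trees. So the degree $m$ part of $\log Z(T)$ is the sum of an element of $\T_n$ and of diagrams which miss at least one of the $n$ intervals. By (K2) and (K3), this element of $\T_n$ is $\mu_m(L)_I$. The same holds for $T'$.

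Let $\pi\colon\End(V)\to\End(V)/\mathbb{C}\,\mathrm{id}$ be the projection, and apply $\pi^{\otimes n}$ to the coefficient of $\hbar^m$ in (\ref{e:log}). This kills the diagrams which miss an interval. Since $\pi$ is injective on $\g$, we find that $\mu_m(L)_I$ and $\mu_m(L')_I$ define the same tensor in $\g^{\otimes n}$. As $I$ is arbitrary, $W_\g(\mu_m(L)-\mu_m(L'))=0$.
\end{proof}

\section{Proof of Theorem \ref{t:bounds}: the lower bound}

For $S\in SL(2)$, let $S^\tau$ be obtained by rotating $S$ through the angle $\pi$ so as to exchange the two endpoints of each component, and then reversing both orientations. The closure of $S^\tau$ is the reverse of the closure of $S$.

\begin{lemma}\label{l:reversal}
We have $J(S^\tau)=J(S)$. Consequently $\N_m(2)=\Ct_m(2)$ for all even $m$.
\end{lemma}

\begin{proof}
The module $V_a\otimes V_b$ is multiplicity free, so $J(S)$ acts by a scalar $\lambda_c$ on each summand $V_c$. The full twist $A\in SL(2)$ acts on these summands by the pairwise distinct scalars $\vartheta_c=q^{(c^2-a^2-b^2+1)/4}$. The closure of $S\cdot A^k$, colored by $V_a$ and $V_b$, has colored Jones polynomial
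$$\sum_c\dim_q(V_c)\,\lambda_c\,\vartheta_c^k .$$
By Vandermonde's determinant, these sums for $k\ge0$ determine the $\lambda_c$.

Since $A^\tau=A$, we have $S^\tau\cdot A^k=(A^k\cdot S)^\tau$, whose closure is the reverse of the closure of $S\cdot A^k$. The colored Jones polynomial is unchanged by reversal. So $J(S)$ and $J(S^\tau)$ act in the same way on every $V_a\otimes V_b$, and they are equal.

Now let $S\in SL_m(2)$ with $m$ even. By (M2), $S^\tau\in SL_m(2)$ and $\mu_m(S^\tau)=-\mu_m(S)$. Thus $2\mu_m(S)\in\N_m(2)$, and we conclude by (K1).
\end{proof}

\begin{lemma}\label{l:ideal}
The family of spaces $\N_m(l)$ is stable under the following operations:
\begin{enumerate}
\item[(a)] replacing each label by the sum of its copies, in any cabling (with zero copies allowed);
\item[(b)] relabeling along any map $f\colon\{1,\ldots,l\}\to\{1,\ldots,l'\}$;
\item[(c)] splitting a leg of an element of $\T_n\cap\N_{n-1}(n)$.
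\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{l:sat} and (K3). For (b) and (c), we may assume by Lemma \ref{l:norm}(b) that the given element is $\xi=\mu_m(K)$, where $J(K)=J(R)$ and $R$ is ribbon.

(b) Choose a satellite operation $\Phi\colon SL(l)\to SL(l')$, with no cabling or reversal, such that the $k$th component of $\Phi L$ runs through the components $i\in f^{-1}(k)$ of $L$ one after the other. By functoriality, $Z(\Phi L)$ is the image of $Z(L)$ under a fixed linear map. This map concatenates the intervals, up to terms of higher degree, and it preserves the presence of a cycle in the dashed part. Hence
$$Z^t(\Phi K)-Z^t(\Phi R)=f_*\xi+(\text{terms of degree}>m).$$
Apply Lemmas \ref{l:sat} and \ref{l:norm}(a).

(c) Here $m=n-1$. Add a trivial $(n+1)$st component to $K$ and $R$. Let $A$ be the full twist on the components $n$ and $n+1$, so that $Z^t(A)=1+t+\cdots$, where $t$ is the chord joining them. The string links $AKA^{-1}R$ and $ARA^{-1}K$ have the same universal invariant. The difference of their tree parts is, up to the convention for the order of stacking,
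$$Z^t(A)Z^t(K)Z^t(A)^{-1}-Z^t(K)=t\xi-\xi t+(\text{terms of degree}>m+1).$$
By the STU relation, $t\xi-\xi t$ is, up to sign, the result of splitting the $n$th leg of $\xi$. Apply Lemma \ref{l:norm}(a).
\end{proof}

\begin{proof}[Proof that $\M_m(l)\subset\N_m(l)$]
Consider an element (\ref{e:M}). By Lemma \ref{l:reversal}, $\xi\in\N_{n-1}(2)$. By Lemma \ref{l:ideal}(a), the element $\xi'$ obtained by replacing each $y_i$ by $\sum_{i_k=i}y_k$ lies in $\N_{n-1}(n)$.

Let $\varepsilon_k$ be the substitution $y_k\mapsto0$. It preserves $\N_{n-1}(n)$, by (a) and (b). Hence
$$\xi_I=(1-\varepsilon_1)\cdots(1-\varepsilon_n)\,\xi'\in\N_{n-1}(n).$$
Using (c), and (b) to permute labels, we can graft on the legs of $\xi_I$ rooted trees of the same shapes as $a_1,\ldots,a_n$, with pairwise distinct labels. A last application of (b) gives these trees the required labels.
\end{proof}

\section{Identities of $osp(1|2)$}

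This section contains the proof of Theorem \ref{t:inj}. Set $\mathcal{K}_n=\T_n\cap\ker W_\g$. We reduce the theorem to two lemmas.

\begin{lemma}\label{l:sym}
An element of $\mathcal{K}_8$ which is symmetric in four of its labels is zero.
\end{lemma}

\begin{lemma}\label{l:alt}
An element of $\mathcal{K}_8$ which is alternating in each of the sets of labels $\{1,2,3,4\}$, $\{5,6\}$ and $\{7,8\}$ is zero.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:inj} assuming Lemmas \ref{l:sym} and \ref{l:alt}]
By polarization, it suffices to show that $\mathcal{K}_n=0$ for $n\le8$. Splitting a leg embeds $\mathcal{K}_n$ in $\mathcal{K}_{n+1}$, so we may take $n=8$.

Suppose that $\mathcal{K}_8$ contains the irreducible $\mathfrak{S}_8$-module of shape $\lambda$. By Young's rule, Lemma \ref{l:sym} implies that $\lambda_1\le3$, and Lemma \ref{l:alt} implies that the conjugate partition $\lambda'$ does not dominate $(4,2,2)$. Since $\lambda'$ has at most three rows, this forces $\lambda=\lambda'=(3,3,2)$.

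But this shape does not occur in $\T_8$. Indeed, by Kontsevich's formula \cite[Thm.~1.1]{MSS}, the character of $\T_8$ takes the values $720$, $48$, $-1$ on the cycle types $1^8$, $2^4$, $(7,1)$, and vanishes elsewhere. The character of $(3,3,2)$ takes the values $42$, $-6$, $0$ on these classes. There are $105$ permutations of type $2^4$, and $720\cdot42-105\cdot48\cdot6=0$. (Compare \cite[Table~1]{MSS}.)
\end{proof}

\subsection{Proof of Lemma \ref{l:sym}}

Identifying the four symmetric labels, we obtain a combination $\xi\in\ker W_\g$ of trees with four legs labeled $x$ and four legs labeled $y_1,\ldots,y_4$. We must show that $\xi=0$.

As in Section \ref{s:tripod}, let $p_i$ be the substitution $y_i\mapsto[x,y_i]$, so that $p_1+p_2+p_3+p_4=0$. Take as coordinates $s=p_1+p_2$, $t=p_2+p_3$, $u=p_3+p_1$, and set
$$T_s=\langle[y_1,y_2],[y_3,y_4]\rangle,\quad T_t=\langle[y_2,y_3],[y_1,y_4]\rangle,\quad T_u=\langle[y_3,y_1],[y_2,y_4]\rangle .$$
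We have $T_s+T_t+T_u=0$. Using the Jacobi identity to move the $x$'s next to the $y_i$'s, we can write
$$\xi=AT_s+BT_t+CT_u,$$
where $A,B,C$ are quartic forms in $s,t,u$. It suffices to prove that $A=B=C$.

Take $x=H$. Take for $y_i$ the basis vector of weight $w_i$, multiplied by its own Grassmann generator when $w_i$ is odd. Then $p_i$ acts as $w_i$, and we obtain the following conditions.
$$
\begin{array}{c|c|c|c}
(w_1,w_2,w_3,w_4) & (s,t,u)\text{ up to scale} & (T_s:T_t:T_u) & \text{condition at this point}\\ \hline
(2,-2,0,0) & (0,-1,1) & (0:1:-1) & B=C\\
(2,2,-2,-2) & (1,0,0) & (0:1:-1) & B=C\\
(1,1,-1,-1) & (1,0,0) & (2:-1:-1) & 2A=B+C\\
(1,1,-2,0) & (2,-1,-1) & (2:-1:-1) & 2A=B+C\\
(2,-2,1,-1) & (0,-1,3) & (1:-1:0) & A=B
\end{array}
$$
In rows 1, 2 and 5, one tree contains a zero bracket, and the two others are nonzero. In rows 3 and 4, we have $T_s\ne0$. Moreover, exchanging $y_1$ and $y_2$ changes the sign of every value and sends $T_t$ to $-T_u$, so $T_t=T_u$.

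The double transpositions of the labels fix $T_s,T_t,T_u$ and change the signs of two of $s,t,u$. The permutations of $y_1,y_2,y_3$ permute $s,t,u$ and $T_s,T_t,T_u$ in the same way, up to a common sign on the trees. Since $A,B,C$ have even degree, the conditions remain valid under all sign changes of $s,t,u$, and under simultaneous permutations of $(s,t,u)$ and $(A,B,C)$. So we may treat separately the components of $(A,B,C)$ of each parity type in $s,t,u$. By symmetry there are two cases.

\emph{Case 1: $A,B,C$ are quadratic forms in $s^2,t^2,u^2$.}
By rows 2 and 3, we have $A=B=C$ at the three coordinate points. So $A-B$ and $B-C$ are combinations of $t^2u^2$, $s^2u^2$ and $s^2t^2$. By rows 5 and 1, their coefficients of $t^2u^2$ vanish. By symmetry, so do the other coefficients.

\emph{Case 2: $(A,B,C)=tu\,(a,b,c)$, where $a,b,c$ are linear forms in $s^2,t^2,u^2$.}
Subtracting $A$ from all three forms, we may assume that $a=0$. We give points by their coordinates $(s^2,t^2,u^2)$. By row 5, $b(0,1,9)=c(0,9,1)=0$, and by row 1, $b=c$ at $(0,1,1)$. Hence
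$$b=\beta s^2+\delta(9t^2-u^2),\qquad c=\gamma s^2+\delta(9u^2-t^2)$$
for some scalars $\beta,\gamma,\delta$. Row 4, at the points $(4,1,1)$, $(1,4,1)$ and $(1,1,4)$, gives
$$\beta+\gamma+4\delta=0,\qquad 2\beta-\gamma+65\delta=0,\qquad 2\gamma-\beta+65\delta=0.$$
Thus $\beta=\gamma=\delta=0$. \qed

\subsection{Proof of Lemma \ref{l:alt}}

Using (\ref{e:basis}), write the given element as
$$\sum_{\sigma\in\mathfrak{S}_6}\kappa_\sigma\,\langle\ad y_{\sigma(1)}\cdots\ad y_{\sigma(6)}(y_7),\,y_8\rangle .$$
By the first two alternation properties, $\sgn(\sigma)\kappa_\sigma$ depends only on the set of positions occupied by $y_5$ and $y_6$. Denote it by $k_{abc}$ when these two letters cut the word into pieces of lengths $a,b,c$, so that $a+b+c=4$. Exchanging $y_7$ and $y_8$ reverses the words, and reversing six letters is an odd permutation. So the third alternation property says that $k_{abc}=k_{cba}$. We must show that the nine numbers
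$$(k_1,\ldots,k_9)=(k_{400},k_{310},k_{220},k_{130},k_{040},k_{301},k_{211},k_{121},k_{202})$$
vanish.

From now on, elements of $\Lambda\otimes\g$ are identified with their adjoint operators. Let $X,Y\in\Lambda\otimes\g$ be odd. Substitute $y_i=\epsilon_iX$ for $i\le4$ and $y_i=\epsilon_iY$ for $i=5,6$, where the $\epsilon_i$ are new Grassmann generators. Since $y_7$ and $y_8$ are arbitrary and the form is nondegenerate, we obtain the operator identity
\begin{equation}\label{e:id}
\sum_{a+b+c=4}k_{abc}\,X^aYX^bYX^c=0 .
\end{equation}

We use the basis $(u_0,\ldots,u_4)=(F,P,H,-Q,-2E)$ of $\g$, with $u_i=0$ for other $i$. For $0\le i\le 4$, we have
$$Qu_i=u_{i+1},\qquad Hu_i=(i-2)u_i,\qquad Pu_i=\beta_iu_{i-1},\qquad Fu_i=\alpha_iu_{i-2},$$
where
$$(\beta_0,\ldots,\beta_4)=(0,-2,1,-1,2),\qquad(\alpha_0,\ldots,\alpha_4)=(0,0,2,1,2).$$
Set $\alpha_i=\beta_i=0$ for other $i$. Let $\eta,\eta'$ be Grassmann generators. They anticommute with $Q$ and $P$, and commute with $H$ and $F$.

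\emph{Step 1.} Replace $Y$ by $Y+rX$ in (\ref{e:id}), and take the coefficient of the scalar $r$. This gives
\begin{equation}\label{e:id2}
\sum_{j=0}^5m_jX^jYX^{5-j}=0,
\end{equation}
where $m_j=m_{5-j}$ and
\begin{align*}
m_0&=k_1+k_2+k_3+k_4+k_5,\\
m_1&=k_1+k_4+k_6+k_7+k_8,\\
m_2&=k_2+k_3+k_6+k_7+k_9 .
\end{align*}
We apply (\ref{e:id2}) to $u_0$ and take the coefficient of $\eta$, for three choices of $(X,Y)$.

For $(X,Y)=(Q,\eta F)$, we get $\sum_j(-1)^jm_j\alpha_{5-j}=-(2m_1+m_2)=0$.

For $X=Y=Q+\eta F$, we get $\bigl(\sum_jm_j\bigr)\sum_j(-1)^j\alpha_{5-j}=-6(m_0+m_1+m_2)=0$.

For $(X,Y)=(Q+\eta F,P)$, let $i,j\in\{0,\ldots,5\}$ be the positions of $P$ and $F$, counted from the right. We get
$$\sum_{i<j}(-1)^{j+1}m_i\beta_i\alpha_{j-2}+\sum_{j<i}(-1)^{j+1}m_i\alpha_j\beta_{i-3}=4m_1+(2m_1-3m_0)=0 .$$

These three equations give $m_0=m_1=m_2=0$.

\emph{Step 2.} Take $X=Q$ in (\ref{e:id}), and apply the identity to $u_n$, for $n=0,1$. For the three choices of $Y$ below, the word $X^aYX^bYX^c$ contributes as follows.
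$$
\begin{array}{c|c|c}
Y & \text{coefficient of} & \text{contribution}\\ \hline
P & u_{n+2} & \beta_{n+c}\,\beta_{n+3-a}\\
P+\eta F & \eta\,u_{n+1} & (-1)^a\beta_{n+c}\,\alpha_{n+3-a}-(-1)^c\alpha_{n+c}\,\beta_{n+2-a}\\
\eta F+\eta'H & \eta\eta'\,u_{n+2} & (-1)^b\bigl((n+c-2)\,\alpha_{n+4-a}-(n-a)\,\alpha_{n+c}\bigr)
\end{array}
$$
Summing over the fifteen words gives the linear equations $r_1,\ldots,r_6$ below, with $n=0$ and then $n=1$ for each $Y$. The last row is the equation $2m_1+m_2=0$.
$$
\begin{array}{c|rrrrrrrrr}
 & k_1&k_2&k_3&k_4&k_5&k_6&k_7&k_8&k_9\\ \hline
r_1&-2&1&-1&2&0&-1&5&-2&-2\\
r_2&0&8&-4&4&-4&-4&2&-1&-1\\
r_3&0&0&-1&-2&0&0&2&4&0\\
r_4&0&2&-5&2&-4&0&-2&1&0\\
r_5&4&-2&-4&4&-4&2&0&-1&4\\
r_6&0&4&-2&4&0&8&-4&0&2\\
r_7&2&1&1&2&0&3&3&2&1
\end{array}
$$
The combinations $r_2+r_3-r_4$, $\frac12(r_3-r_4+r_5)$, $r_1-\frac12r_6$ and $r_3+r_7$ read
\begin{align*}
6k_2-4k_6+6k_7+2k_8-k_9&=0,\\
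2k_1-2k_2+k_6+2k_7+k_8+2k_9&=0,\\
-2k_1-k_2-5k_6+7k_7-2k_8-3k_9&=0,\\
2k_1+k_2+3k_6+5k_7+6k_8+k_9&=0 .
\end{align*}
Their solution is
$$k_6=2k_2,\qquad k_7=3k_2+k_8,\qquad k_9=16k_2+8k_8,\qquad 2k_1=-38k_2-19k_8 .$$
Then $r_3$, $r_6$ and $r_4$ give
$$k_3=13k_2+6k_8,\qquad 2k_4=-7k_2,\qquad 4k_5=-76k_2-31k_8 .$$
Substituting, we find $4m_0=-5(22k_2+9k_8)$ and $2m_1=-5(7k_2+3k_8)$. Both vanish by Step 1, so $k_2=k_8=0$. Hence all the $k_i$ vanish. \qed

\end{document}
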